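\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{{\cal V}}
\begin{document}

\begin{center}
{\large\bf Locking of Large Extra Dimensions\\ by Noncommutative Geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Two extra dimensions forming a torus with $[x^1,x^2]=i\theta$ are shown to be stabilized by their noncommutativity, at the areas $A\simeq 2\pi\theta q/p$ with $p,q$ integers. For a cutoff quartic scalar theory with four noncompact dimensions the proof is nonperturbative. At weak coupling we find the sharp bound on $q$, exclude all other stationary areas, and compute the radion mass. In an example the shape of the torus is fixed as well, with zero vacuum energy.
\end{abstract}
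\newpage

A space whose coordinates do not commute carries its own unit of area. String theory supplies such spaces, since the world volume of a D-brane becomes noncommutative when the NS-NS two-form $B$ has components along it \cite{CDS,AAS,SW}.

Models with large extra dimensions \cite{ADD} trade the gauge hierarchy for the size of a compact space, and need a reason for that size to stay fixed. Ardalan \cite{Ar} brought the two subjects together. He observed that a 5-brane wrapped on a small two-torus with a $B$ field can have a noncommutativity length $\Delta$ far above the string length. He suggested that the effective potential of the extra dimensions, whatever its origin, then has a minimum at a size of order $\Delta$, but did not compute a potential.

Nam \cite{Nam} and Huang \cite{Hu} tested this idea by inserting one-loop Kaluza-Klein masses, of the kind found by Gomis, Mehen and Wise \cite{GMW}, into a zeta-regularized Casimir sum. They obtained a stable radius only with more than four noncompact dimensions or with more than one noncommutative torus. In the physical case $\mathbb R^{1,3}\times T^2_\theta$ they found none, and left the higher orders open. Stabilization has also been obtained by deforming the phase space of minisuperspace models \cite{KSS}, which is a different kind of noncommutativity.

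In this letter we prove that noncommutativity does stabilize the torus in the physical case, for a quartic scalar theory with a cutoff. The mechanism is commensurability. The vacuum energy has a narrow well or barrier wherever $2\pi\theta/A$ is a simple fraction, $A$ being the area of the torus. The slopes grow with $\theta$ and eventually overcome any smooth background potential. We first find this structure at two loops, then bound everything beyond two loops, and finally determine the vacua.

Take the 5-brane of ref.~\cite{Ar}, wrapped on a torus with closed string metric $g$ and area $A_c$, and put ${\cal F}=2\pi\alpha' B_{12}/\sqrt{\det g}$. In orthonormal coordinates for the open string metric one has \cite{SW}
\begin{equation}\label{sw}
[x^1,x^2]=i\theta,\qquad \theta=2\pi\alpha'{\cal F},\qquad A=(1+{\cal F}^2)A_c .
\end{equation}
The length $\Delta=\sqrt\theta$ is large when $\det g$ is small. As in refs.~\cite{Nam,Hu}, we hold $\theta$ fixed while the area $A=e^s$ and the complex structure $\tau$ vary. The dimensionless noncommutativity
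\begin{equation}
\Theta=2\pi\theta/A
\end{equation}
then depends on the radion $s$.

On $\mathbb R^4\times T^2_\theta$ we place $n$ Hermitian scalars $X_a$. We use units in which their ultraviolet cutoff $M$ is 1. Their Euclidean propagator is $c(P^2)^2$, where $c$ is any smooth real function that vanishes for $P^2\ge1$ but not for all $P^2\ge0$. A massive propagator with a smooth cutoff is an example. Enclose $\mathbb R^4$ in a periodic box of side $L$, let $\vol=L^4A$, and write $P=(P_\parallel,k)$ with $k$ along the torus. Then
\begin{equation}
X_a=\vol^{-1/2}\sum_P c(P^2)\,\xi_a(P)\,e^{iPx},\qquad \xi_a(-P)=\overline{\xi_a(P)},
\end{equation}
where the $\xi$ have the standard Gaussian weight $e^{-|\xi|^2/2}$. We label the modes by integers, so this weight does not depend on the moduli. Only finitely many modes contribute.

All products are star products, $e^{iPx}\star e^{iP'x}=e^{-i\theta k\wedge k'/2}e^{i(P+P')x}$. The average over all six coordinates is a positive trace, denoted $\tr$, and the norms $\|Y\|_r=(\tr|Y|^r)^{1/r}$ obey H\"older's inequality. The interaction is $\lambda I$, with $\lambda>0$ and
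\begin{equation}\label{I}
I=\vol\,\tr\Big(X_aX_aX_bX_b-\tfrac12[X_a,X_b]^2\Big)
 =\vol\,\tr\big(2X_aX_aX_bX_b-X_aX_bX_aX_b\big).
\end{equation}
For $n=1$ this is ordinary noncommutative $\phi^4$ theory. For $n=4$ it contains the commutator potential of the transverse scalars of a D5-brane. The exact interaction energy and the full potential for the moduli are
\begin{equation}\label{V}
E=-L^{-4}\ln\langle e^{-\lambda I}\rangle_0,\qquad V=A^{-\gamma}\,(U+E).
\end{equation}
Here $U(A,\tau)$ is a smooth background potential. It collects tensions, fluxes, a bulk cosmological constant and the Casimir energies of free fields. The prefactor is the Weyl rescaling, with $\gamma=2$ in the four dimensional Einstein frame.

Throughout, $\tau$ stays in a compact set, and $\theta,A,L$ exceed a fixed constant. The shortest period $\ell$ of the torus is then comparable to $\sqrt A$. Constants $C$, and those implied by $O(\cdot)$, may depend on $c$, $n$, $\gamma$, the compact set and any displayed exponent $N$. They never depend on $\lambda,\theta,A$ or $L$. The box therefore serves only as an infrared regulator.

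Wick's theorem gives two planar contractions and one crossed contraction for each term of (\ref{I}). Their sum is
\begin{equation}\label{two}
E=\lambda A\,\big(2n^2G^2-\kappa W\big)+R,\qquad \kappa=n(n-2),
\end{equation}
where $R$ is by definition everything beyond first order in $\lambda$, and
\begin{equation}\label{GW}
G=\frac1A\sum_k f(k),\qquad W=\frac1{A^2}\sum_{k,k'}f(k)f(k')\,e^{i\theta k\wedge k'} .
\end{equation}
The function $f(k)=L^{-4}\sum_{P_\parallel}c(P^2)^2$ is smooth, radial, nonnegative and supported in $|k|\le1$. It converges with all its derivatives as $L\to\infty$. Its Fourier transform $h(y)=\int d^2k\,(2\pi)^{-2}f(k)e^{ik\cdot y}$ decreases faster than any power. Poisson summation thus gives $G=h(0)+O(A^{-N})$ for every $N$, and the same error bound holds for derivatives with respect to the moduli.

All the arithmetic is in the nonplanar term $W$. Its counterpart on a noncommutative plane with parameter $t$ is
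\begin{equation}\label{w}
w(t)=\int\frac{d^2k\,d^2k'}{(2\pi)^4}\,f(k)f(k')\,e^{itk\wedge k'}
=\frac1{t^2}\int\frac{d^2y}{(2\pi)^2}\,f(y/t)\,h(y).
\end{equation}
This function is smooth and even. The first form gives its curvature at the origin, and the second gives its decay:
\begin{equation}\label{wprop}
w''(0)=-\frac{\mu^2}{2},\quad \mu=\int\frac{d^2k}{(2\pi)^2}\,k^2f(k),\qquad
|w^{(j)}(t)|\le \frac{C}{(1+|t|)^{2+j}}\quad(j\le2).
\end{equation}
We write $w_*=\max|w'|$.

For a reduced fraction $p/q\ge0$, define the detuning
\begin{equation}\label{t}
t=\frac{A}{2\pi}\Big(\Theta-\frac pq\Big)=\theta-\frac{pA}{2\pi q}.
\end{equation}
Call the fraction {\it adapted} if $2q|t|\le\ell$ and $q\le A/(\pi\ell)$. An adapted fraction exists at every point of moduli space. Indeed, Dirichlet's approximation theorem with $Z=A/(\pi\ell)$ gives $q\le Z$ and $|q\Theta-p|\le1/Z$, and these are the two conditions. We claim that for every adapted fraction and every $N\ge1$,
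\begin{equation}\label{thomae}
W=\frac1{q^2}\Big[\,w(t)+O\big((q^2/A)^N\big)\Big].
\end{equation}
The same error bound holds after up to two derivatives with respect to $t,s,\tau$, regarded as independent variables.

To see this, let $m,m'\in\mathbb Z^2$ label $k,k'$, so that $k\wedge k'=4\pi^2m\wedge m'/A$. The phase in (\ref{GW}) factorizes as $e^{itk\wedge k'}e^{2\pi ip\,m\wedge m'/q}$. Expand the second factor in characters of $(\mathbb Z/q\mathbb Z)^4$. In each Fourier coefficient the sum over $m'$ selects a single $m$ modulo $q$, because $p$ is invertible modulo $q$. Hence every coefficient has modulus $q^{-2}$, and that of the trivial character equals $q^{-2}$. With $\Gamma$ the period lattice, Poisson summation gives the exact formula
\begin{equation}\label{poisson}
W=\frac1{q^2}\sum_{u,v\in\Gamma/q}\omega_{uv}\int\frac{d^2k\,d^2k'}{(2\pi)^4}\,
f(k)f(k')\,e^{i(tk\wedge k'+u\cdot k+v\cdot k')},
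\end{equation}
where the $\omega_{uv}$ are constant phases and $\omega_{00}=1$.

The term $u=v=0$ is $w(t)$. In any other term we may suppose by symmetry that $|u|\ge|v|$, so $|u|\ge\ell/q\ge2|t|$. The $k$ integral gives $h$ at a point within distance $|t||k'|\le|t|$ of $u$. That point is at least $|u|/2$ from the origin, so the term is bounded by $C|u|^{-J}$ for any $J$. Derivatives only insert polynomials in $k,k',u,v$ and preserve such a bound. For large $J$ the sum of these terms is $O((q/\ell)^J)$. Since $q\le C\sqrt A$, this proves (\ref{thomae}).

Thus $W$ has a peak of height $h(0)^2/q^2$ and width of order $1/A$ at each rational $\Theta$ with $q^2\ll A$. The factor $1/q^2$ is the suppression of nonplanar graphs in the Morita dual theory of $q\times q$ matrices \cite{SW}. It is well known that nonplanar loops, and the choice of dual description, are sensitive to the fractions near $\Theta$ \cite{HI,AB}. The small $\theta$ mass formula used in refs.~\cite{Nam,Hu} drops the winding terms of the loop. The analogous step here keeps the fraction $0/1$ alone and gives $W\simeq w(\theta)$, which does not depend on $A$.

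A two-loop structure with such steep slopes could be spoiled by higher orders, so we now bound $R$ without expanding it. From here on $\partial_s$ is taken at fixed $\theta$, and $\partial_\tau$ denotes a derivative with respect to either real component of $\tau$. We show that for all $\lambda>0$,
\begin{equation}\label{R}
|\partial_s^{\,j}\partial_\tau^{\,i}R|\le C\lambda^2A\,\theta^{\,j},\qquad i+j\le2 .
\end{equation}

The starting point is that $I$ is a convex function of $\xi$. Replace $X_a$ by $X_a+zH_a$ with $H_a$ Hermitian, and put $K_{ab}=[X_a,H_b]+[H_a,X_b]$. The coefficient of $z^2$ in $I/\vol$ is
\begin{multline}
\Big\|\sum_a\{X_a,H_a\}\Big\|_2^2+\frac12\sum_{a,b}\|K_{ab}\|_2^2+2\Big\|\sum_aX_aH_a\Big\|_2^2\\
+2\sum_{a,b}\Big(\|X_aH_b\|_2^2-\tr X_aX_bH_aH_b\Big).
\end{multline}
The last sum is nonnegative, because $|\tr X_aX_bH_aH_b|\le\|X_bH_a\|_2\|X_aH_b\|_2$. This proves convexity.

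Let $\langle\cdot\rangle_\lambda$ be the average with weight $e^{-|\xi|^2/2-\lambda I}$. Since $I$ is convex and even, two known inequalities apply:
\begin{equation}\label{BL}
\Var_\lambda J\le\langle|\nabla_\xi J|^2\rangle_\lambda,\qquad
\langle\Psi\rangle_\lambda\le\langle\Psi\rangle_0 .
\end{equation}
The first, for smooth $J$, is the Brascamp-Lieb inequality \cite{BL} for a weight whose exponent has Hessian at least 1. The second, for convex $\Psi$, is Harg\'e's theorem \cite{Ha} for a log-concave perturbation of a Gaussian with the same mean. Inequalities of this type were applied to convex matrix models in ref.~\cite{GM}.

Call a {\it vertex} any expression
\begin{equation}
J=\vol\,\tr\,Y_1Y_2Y_3Y_4,\qquad Y_i=\vol^{-1/2}\sum_{|P|\le1}b_i(P)\,\xi_{a_i}(P)\,e^{iPx},\qquad |b_i|\le C .
\end{equation}
A change $\delta\xi$ produces $\|\delta Y_i\|_2\le C\vol^{-1/2}|\delta\xi|$. H\"older's inequality therefore gives
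\[
|\nabla_\xi J|^2\le C\vol\sum_i\|Y_i\|_6^6 .
\]
Each $\|Y_i\|_6^6=\tr(Y_i^\dagger Y_i)^3$ is convex in $\xi$, so its average is at most its free average. The latter is a sum of 15 Wick pairings. The star product contributes only phases to them, so each is bounded by $(\vol^{-1}\sum_P|b_i|^2)^3\le C$. Applying (\ref{BL}) to the real and imaginary parts of $J$, and then the Cauchy-Schwarz inequality, we obtain for any two vertices
\begin{equation}\label{cov}
|\Cov_\lambda(J,J')|\le C\vol,\qquad
|\langle J\rangle_\lambda-\langle J\rangle_0|=\Big|\int_0^\lambda\Cov_{\lambda'}(J,I)\,d\lambda'\Big|\le C\lambda\vol .
\end{equation}

Now differentiate $I$ with respect to the moduli at fixed $\xi$. Derivatives of the factors $c(P^2)$ and of the normalization give vertices. The phase $\exp(-\frac i2\theta\sum_{i<j}k_i\wedge k_j)$ does not depend on $\tau$. Its $s$ derivative inserts $\frac i2\theta\sum_{i<j}k_i\wedge k_j$, and these momenta can be absorbed into the $b_i$. So $\partial_s^{\,j}\partial_\tau^{\,i}I$ is a sum of boundedly many vertices with coefficients $O(\theta^j)$. For any two moduli derivatives $\partial,\partial'$ we have
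\begin{align}
L^4R&=\int_0^\lambda\big(\langle I\rangle_{\lambda'}-\langle I\rangle_0\big)\,d\lambda',\qquad
L^4\partial R=\lambda\big(\langle\partial I\rangle_\lambda-\langle\partial I\rangle_0\big),\nonumber\\
L^4\partial\partial'R&=\lambda\big(\langle\partial\partial'I\rangle_\lambda-\langle\partial\partial'I\rangle_0\big)
-\lambda^2\Cov_\lambda(\partial I,\partial'I).
\end{align}
Inserting (\ref{cov}) proves (\ref{R}).

We can now write the force on the radion. Define the background force $\sigma$ and a small parameter $\delta$ by
\begin{equation}
\sigma=A^{-1}(\partial_s-\gamma)U,\qquad \delta=\lambda+\frac1\theta+\frac1A .
\end{equation}
By (\ref{t}), $\partial_st=t-\theta$. An adapted fraction has $|q\Theta-p|\le\frac12$, hence $p\le2q\Theta$ and $|t-\theta|\le2\theta$. Insert (\ref{thomae}) with $N=1$ and (\ref{R}) into (\ref{two}). Since $tw'$, $tw''$ and $t^2w''$ are bounded, we find for every adapted fraction
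\begin{align}
A^{\gamma-1}\partial_sV&=\sigma+\lambda\theta\Big[\frac{\kappa\,w'(t)}{q^2}+O(\delta)\Big],\label{force}\\
A^{\gamma-1}\partial_s^2V&=(\partial_s+1-\gamma)\sigma+\lambda\theta^2\Big[-\frac{\kappa\,w''(t)}{q^2}+O(\delta)\Big].\label{curv}
\end{align}
The factor $\theta$ in (\ref{force}) is the reason for stabilization. A relative change of $1/\theta$ in the area sweeps across a whole peak of $W$, while the background hardly changes.

Consider first a background with no stationary area of its own. We assume $\sigma\ne0$ and $|\partial_s\sigma|\le K|\sigma|$ for some constant $K$, as holds for a power law runaway. Let $n\neq2$, fix $\tau$, and put
\begin{equation}\label{Q}
Q^2=\frac{|\kappa|\,w_*\,\lambda\theta}{|\sigma|}.
\end{equation}
The number $Q$ is the sharp threshold for the denominators that occur.

\medskip
\noindent{\it For every $0<\epsilon<1$ there is a $\delta_0>0$, depending also on $K$, with the following two properties.}

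\smallskip
\noindent{\it (a) Every stationary area of $V$ at which $(1+Q^2)\delta\le\delta_0$ has the form
\begin{equation}\label{vac}
A=2\pi\,\frac qp\,(\theta-t),\qquad |t|\le C\,(Q/q)^{2/3},
\end{equation}
for a reduced fraction $p/q>0$ with $q\le(1+\epsilon)Q$.}

\smallskip
\noindent{\it (b) Conversely, let $p/q>0$ be a reduced fraction. If $(1+Q^2)\delta\le\delta_0$ and $q\le(1-\epsilon)Q$ at the area $2\pi\theta q/p$, then $V$ has a local minimum of the form (\ref{vac}).}
\medskip

For (a), choose an adapted fraction and set (\ref{force}) to zero. For small $\delta_0$ this gives
\begin{equation}
\frac{|w'(t)|}{q^2}\ge\frac{w_*}{Q^2}-C\delta\ge\frac{w_*}{(1+\epsilon)^2Q^2}.
\end{equation}
The bound $|w'|\le w_*$ gives $q\le(1+\epsilon)Q$, and the decay in (\ref{wprop}) gives the bound on $t$. Since $Q^2\le\delta_0\theta$ and $\theta\ge1/\delta_0$, we have $|t|\le C\delta_0\theta$. This excludes $p=0$, for which $t=\theta$.

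For (b), take the interval $|t|\le t_1=C_1(Q/q)^{2/3}$. By (\ref{wprop}), a large enough constant $C_1$ ensures that $|w'(\pm t_1)|\le w_*q^2/(2Q^2)$, and that the interval contains points where $w'=w_*$ and $w'=-w_*$. On this interval $|t|/\theta\le C_1\delta_0$, so $A$ and $\sigma$ vary by a relative amount $O(\delta_0)$. Also $q\le Q\le\sqrt{\delta_0A}$ and $q|t|\le C_1Q$, so the fraction is adapted throughout. The error in (\ref{force}) is $O(\delta_0|\sigma|)$.

It follows that $\partial_sV$ has the sign of $\sigma$ at both ends of the interval. At one of the two points where $|w'|=w_*$, the second term of (\ref{force}) opposes $\sigma$ and exceeds it by the factor $Q^2/q^2\ge(1-\epsilon)^{-2}$. There the sign is reversed. One of the two resulting sign changes runs from negative to positive as $s$ increases, and this gives the minimum.

As an illustration take $\gamma=2$ and $U=\Lambda A$, with a fixed bulk cosmological constant of the size of the cutoff. Then $\sigma=-\Lambda$, and $Q$ is independent of $A$. For $\theta^{-1}\ll\lambda\ll\theta^{-1/2}$ the hypothesis $(1+Q^2)\delta\le\delta_0$ holds at all $A\ge\theta$. Distinct fractions differ by at least $1/(qq')$, so their intervals are disjoint. Counting Farey fractions, the number of $p/q\le1$ that carry a minimum and the largest stable area are
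\begin{equation}
{\cal N}\sim\frac{3}{\pi^2}\,Q^2,\qquad
A_{\max}\sim2\pi\theta\,Q=2\pi\Big(\frac{|\kappa|w_*\lambda}{|\Lambda|}\Big)^{1/2}\theta^{3/2}.
\end{equation}
The fraction $1/1$ gives a minimum of size $\Delta$, as anticipated in ref.~\cite{Ar}. There are, however, also minima parametrically larger than $\Delta$. Fractions with $p>q$ give smaller ones, so $\Delta$ is not a lower bound on the size.

For $n\ge3$ we have $\kappa>0$, so the peaks of $W$ are wells of $E$. The deep wells can be described more precisely, with no restriction on the sign of $\sigma$ and no upper bound on $Q$. Choose $t_0>0$ such that $w''\le-\mu^2/4$ for $|t|\le t_0$. For a reduced fraction $p/q>0$ put
\begin{equation}
\eta=q^2\sup_{|t|\le t_0}\Big(\delta+\frac{|\sigma|+|\partial_s\sigma|}{\lambda\theta}\Big).
\end{equation}

\medskip
\noindent{\it (c) If $n\ge3$ and $\eta$ is below a fixed constant, then $V$ has exactly one stationary area with $|t|\le t_0$. It is a nondegenerate minimum, at which
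\begin{equation}\label{deep}
A=2\pi\,\frac qp\,\big(\theta+O(\eta)\big),\qquad
A^{\gamma-1}\partial_s^2V=\frac{\kappa\lambda\mu^2\theta^2}{2q^2}\,\big(1+O(\eta)\big).
\end{equation}}

Indeed, $q^2/A\le\eta$, so the fraction is adapted on the whole interval. The right side of (\ref{curv}) equals $\lambda\theta^2q^{-2}[-\kappa w''(t)+O(\eta)]$, which is positive. The right side of (\ref{force}) equals $\lambda\theta q^{-2}[\kappa w'(t)+O(\eta)]$. Since $w'(0)=0$, it has a zero at $t=O(\eta)$, and positivity of the second derivative makes this zero unique. Evaluating (\ref{curv}) there gives (\ref{deep}).

In particular, fix $p/q$ and a sufficiently small $\lambda$. Then every background with bounded $\sigma$ and $\partial_s\sigma$ is overcome once $\theta$ is large, and to leading order the position of the minimum does not depend on the background. This is a precise form of the universality suggested in ref.~\cite{Ar}.

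In six dimensional Einstein gravity the radion has kinetic term $\frac12M_{pl}^2(\partial s)^2$. Its potential is $V$ with $\gamma=2$, multiplied by the square of the vacuum area. Its mass is therefore
\begin{equation}
m^2=\frac{\kappa\lambda\mu^2\theta^2A}{2q^2M_{pl}^2}\,\big(1+O(\eta)\big).
\end{equation}
This exceeds the $m^2$ due to a smooth potential of size $\lambda A$ by a factor of order $(\theta M^2/q)^2$.

The shape can be fixed at the same time. Suppose the massless periodic bulk fields have $\nu>0$ more fermionic than bosonic degrees of freedom. Their standard Casimir energy \cite{AW}, a bulk cosmological constant and a 3-brane tension $u_0$ give
\begin{equation}\label{U}
U=\frac{\nu\,{\cal E}(\tau)}{\pi^3A^2}+\Lambda A+u_0,\qquad
{\cal E}(\tau)=\sum_{(m_1,m_2)\ne0}\frac{({\rm Im}\,\tau)^3}{|m_1+m_2\tau|^6}.
\end{equation}

\medskip
\noindent{\it (d) Fix $n\ge3$, $\nu$ and $p/q$. Let $\theta\to\infty$ with $\theta^{-4}\ll\lambda\ll\theta^{-3/2}$ and $|\Lambda|\ll\lambda\theta$. For a suitable $u_0$, the potential $V$ has a nondegenerate minimum in all three moduli, with $V=0$, $\tau=e^{i\pi/3}$ and $A=2\pi(q/p)(\theta+o(1))$.}
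\medskip

To prove this, take $\gamma=0$ first. Then $\sigma=\Lambda+O(\theta^{-3})$ and $\partial_s\sigma=O(\theta^{-3})$, so $\eta\to0$ and (c) fixes the area.

Both $U$ and $E$ depend on the lattice only up to rotations. They are therefore invariant under the modular transformation of order three that fixes $\tau=e^{i\pi/3}$. At that point, for every $A$, the gradient in $\tau$ vanishes and the Hessian in $\tau$ is a multiple of the identity. The mixed derivatives with $s$ vanish as well.

Each term of ${\cal E}$ is an eigenfunction of the hyperbolic Laplacian with eigenvalue 6. The Hessian of $U$ in $\tau$ is thus positive and of order $A^{-2}$. By (\ref{two}), (\ref{thomae}) and (\ref{R}), that of $E$ is $O(\lambda^2A+A^{-N})=o(A^{-2})$. So $U+E$ has a nondegenerate minimum, whose position does not depend on $u_0$. Choose $u_0$ to make its value zero. It then remains a nondegenerate minimum after multiplication by $A^{-\gamma}$, which proves (d).

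The locked areas have a natural meaning for closed strings. By (\ref{sw}), the modulus $\rho=({\cal F}+i)A_c/(4\pi^2\alpha')$ satisfies $-1/\rho=-\Theta+4\pi^2i\alpha'/A$. Apply to $-1/\rho$ a T-duality whose matrix has lower row $(q,p)$. The result is a torus of closed string area
\begin{equation}
A'=\frac{A}{q^2\,\big[1+(t/2\pi\alpha')^2\big]} .
\end{equation}
If $M$ is of the order of the string scale, the vacua in (c) have $|t|\ll\alpha'$, so $A'\simeq2\pi\theta/(pq)$. For $pq\ll\theta/\alpha'$, the small torus of ref.~\cite{Ar} is thus locked at points where it is dual to a large one.

There is two-loop evidence that the effect does not rely on a cutoff. Arcioni and V\'azquez-Mozo \cite{AV} computed the thermal free energy of noncommutative $U(1)$ gauge theories, and noted that on a torus their momentum integrals become sums. Taken over to the supersymmetric theory on the D5-brane at temperature $T$, their two-loop formula is a positive multiple of $g_{YM}^2A\,(G^2-W)$, with
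\begin{equation}
f(k)=\int\frac{d^3\vec P}{(2\pi)^3}\,\frac1{\omega\sinh(\omega/T)},\qquad\omega^2=\vec P^{\,2}+k^2 .
\end{equation}
This $f$ is continuous and decays exponentially. Splitting (\ref{GW}) into residue classes modulo $q$ turns it into Riemann sums. Hence $W\to w(t)/q^2$ as $\theta\to\infty$ at fixed $p/q$, uniformly for bounded $t$. The one-loop free energy density tends to a constant, and $w$ has a strict maximum at $t=0$, so the same wells appear. We have not controlled higher orders in the gauge theory.

Statements (a) to (d) concern the exact potential (\ref{V}) of the cutoff theory, and do not construct a string vacuum. The parameter $\theta$ is an input, as in the earlier work, so in string theory ${\cal F}$ must be fixed by other dynamics. Gravity enters only through the Weyl factor, the radion kinetic term and $U$, which is adequate when $M_{pl}$ is large enough to neglect back-reaction. The minima are local. Their lifetimes, and the graviton reabsorption also discussed in ref.~\cite{Ar}, remain to be studied.

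\end{document}
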